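\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\kb}{\bar{k}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{All genus two curves with given $3$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary genus two curve $X: y^2=f(x)$ in characteristic zero, we describe explicitly all genus two curves $Y$ with a symplectic or antisymplectic isomorphism $\Jac(Y)[3]\cong\Jac(X)[3]$. Earlier formulas required rational Weierstrass points on both curves. Everything is read off from one $5\times5$ alternating matrix of quadrics, whose entries have degree at most two in the coefficients of $f$. Over a number field we prove that the resulting set of curves is not thin. So the curves with a rational Weierstrass point never exhaust it, and in general neither does any finite number of three-parameter families.
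\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $k$ be a field of characteristic zero, and let $X$ be a genus two curve over $k$, written as
\begin{equation}\label{sextic}
y^2=f(x)=\sum_{j=0}^6\binom6j a_jx^j .
\end{equation}
We regard $f$ as a binary sextic with discriminant $\Delta(f)\ne0$. Our problem is to write down all pairs $(Y,i)$ in which $Y$ is a genus two curve and $i:\Jac(Y)[3]\to\Jac(X)[3]$ is a Galois-equivariant isomorphism that preserves the Weil pairing, or inverts it.

Calegari, Chidambaram and Roberts \cite[Theorem 2]{CCR} solve the symplectic problem over $\Q$ when both $X$ and $Y$ have a rational Weierstrass point. Their answer consists of four polynomials with over two million terms in total. Our main result, Theorem~\ref{main}, removes the hypothesis from both curves and treats both signs. We attach to $f$ the matrix $M_f$ of \eqref{Mf}. The pairs $(Y,i)$ are then the points $b$ of the quartic threefold \eqref{quartic} that lie off its Hessian. The curve at $b$, with its correct quadratic twist, is given by \eqref{Fb}. The five Pfaffians of $M_f$ parametrize those $Y$ which have a rational Weierstrass point. One passes to the antisymplectic problem by inverting a $10\times10$ matrix.

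Section~\ref{split} treats a single classical matrix $M_0$ and its Galois twists. Section~\ref{general} constructs $M_f$, identifies it as the twist belonging to $\Jac(X)[3]$, and ends with the main theorem. Section~\ref{complements} contains complements. There \S\ref{examples} works two examples, \S\ref{four} constructs a four-parameter rational family whose general member has no rational Weierstrass point, and \S\ref{hilbert} deduces the Hilbert property.

\subsection{Moduli spaces}
Write $\MM_f$ and $\MM_f^*$ for the moduli spaces of symplectic and of antisymplectic pairs $(Y,i)$. These are fine moduli spaces. They are twists of the smooth, affine, geometrically irreducible threefold $\MM_2(3)$. Marking a Weierstrass point on $Y$ gives \'etale covers $\MM_f^w$ and $\MM_f^{*w}$ of degree six. The genus two mapping class group surjects onto $\Sp_4(\Z/N\Z)$ for all $N$, and $\Sp_4(\F_2)\cong S_6$. So these covers have geometric monodromy group $S_6$.

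It is classical that $\MM_2(3)$ is the complement of the Hessian in the Burkhardt quartic; see \cite{Coble,Hunt}. For the split module $(\Z/3\Z)^2\oplus\mu_3^2$, Bruin and Nasserden \cite{BN} give the universal curve. Bruin and Filatov \cite{BF} show, using Hilbert's Theorem 90, that every twist has some quartic model. The degree six cover is rational by \cite[\S10.2]{BCGP}, and it is this cover that \cite{CCR} makes explicit for quintic $f$. Fisher and Radi\v{c}evi\'c \cite[\S17]{FR} have recently given a more practical method, based on trivectors, for both signs. They too assume rational Weierstrass points on both curves.

What is new here is the construction of the twist and of its universal curve directly from an arbitrary sextic, together with the results of \S\S\ref{four}--\ref{hilbert}. The quartic cannot in general be replaced by a projective space: if $k=\Q$ and the mod $3$ representation of $X$ is surjective, then $\MM_f$ is not rational \cite[Theorem 2]{CC}.

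\section{The split matrix and its twists}\label{split}

\subsection{$\Sp_4(\F_3)$ and the Witting configuration}\label{witting}
Let $\omega\in\kb$ be a primitive cube root of unity, and put $\OO=\Z[\omega]$ and $\theta=\omega-\bar\omega$. Let $R_0\subset\kb^4$ consist of the multiples by $\OO^\times=\mu_6$ of $\theta$ times the four coordinate vectors and of
\[
(0,1,\omega^i,\omega^j),\quad(1,0,-\omega^i,\omega^j),\quad(1,\omega^i,0,-\omega^j),\quad(1,-\omega^i,\omega^j,0).
\]
We use the following standard facts; see \cite{LT}.

The $240$ elements of $R_0$ are the minimal vectors of the lattice $\Lambda_0$ that they span, which is $E_8$ with its unique structure of Hermitian $\OO$-lattice. The standard Hermitian form $\langle\,,\rangle$ takes values in $\theta\OO$ on $\Lambda_0$. On two nonproportional elements of $R_0$ its value is $0$ or a unit times $\theta$. Reducing modulo $3$ gives a symplectic form on $\Lambda_0/\theta\Lambda_0$, with values in the Galois module $\theta\OO/3\OO\cong\mu_3$. The stabilizer of $R_0$ in $\GL_4$ is the irreducible reflection group $\mathrm{ST}32=\mu_3\times\Gamma$, and it is transitive on $R_0$. The group $\Gamma$ is perfect, contains $-1$, and maps isomorphically onto $\Sp(\Lambda_0/\theta\Lambda_0)=\Sp_4(\F_3)$.

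A \emph{Witting system} is an image $R$ of $R_0$ under $\GL_4(\kb)$. Its span $\Lambda$ inherits a Hermitian form that depends only on $R$. Put $T(R)=\Lambda/\theta\Lambda$. If $R$ is Galois stable, then $T(R)$ is a Galois module with a $\mu_3$-valued symplectic form.

\subsection{Matrices of quadrics}
In this section a \emph{matrix} $M(c)$ is an alternating $5\times5$ matrix of quadratic forms in four variables, with rows and columns numbered $0,\dots,4$. The standard basis of $k^5$ is $e_0,\dots,e_4$. Let $\phi_{M,j}$ be $(-1)^j$ times the Pfaffian obtained by deleting row and column $j$. The vector $\phi_M(c)$ vanishes if $M(c)$ has rank at most two, and otherwise it spans the kernel of $M(c)$.

An \emph{equivalence} $g:M\to M'$ is a pair $(P,Q)\in\GL_4\times\GL_5$ with
\begin{equation}\label{equiv}
Q^\tr M'(Pc)\,Q=\det(P)\,M(c).
\end{equation}
We put $\chi(g)=\det Q/\det P$. The factor $\det P$ in \eqref{equiv} is immaterial over $\kb$, but over $k$ it is needed to get quadratic twists right. Each scalar $(\lambda,\lambda)$ is an automorphism of every matrix, and $\chi(\lambda,\lambda)=\lambda$.

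The classical matrix of Burkhardt and Coble, in variables $z_1,\dots,z_4$, is
\[
M_0=\begin{pmatrix}
0&z_1^2&z_2^2&z_3^2&z_4^2\\
&0&z_3z_4&z_2z_4&z_2z_3\\
&&0&z_1z_4&-z_1z_3\\
&&&0&z_1z_2\\
&&&&0
\end{pmatrix},\qquad
\phi_{M_0}=\begin{pmatrix}
3z_1z_2z_3z_4\\
-z_1(z_2^3+z_3^3+z_4^3)\\
z_2(z_1^3-z_3^3+z_4^3)\\
z_3(z_1^3+z_2^3-z_4^3)\\
z_4(z_1^3-z_2^3+z_3^3)
\end{pmatrix}.
\]
Its ten entries above the diagonal are a basis of the quadratic forms. The zeros of $\phi_{M_0}$ in $\PP^3$ are exactly the forty points given by $R_0$.

\begin{lemma}\label{recognize}
Suppose that the five Pfaffians of a matrix $M$ are linearly independent and vanish on $R_0$. Then $M=Q^\tr M_0Q$ for some $Q\in\GL_5(\kb)$, which is unique up to sign.
\end{lemma}

\begin{proof}
The Pfaffians of $M_0$ generate an ideal $I$ of height three in $S=\kb[z_1,\dots,z_4]$. By \cite{BE}, the complex
\[
0\to S(-10)\to S(-6)^5\xrightarrow{M_0}S(-4)^5\to S
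\]
therefore resolves $S/I$. Hence $S/I$ is Cohen--Macaulay of degree $40$, and $I$ is the full ideal of the forty points. So $\phi_M$ and $\phi_{M_0}$ are two bases of $I_4$. Replacing $M$ by $Q^\tr MQ$ changes $\phi_M$ to $\det(Q)Q^{-1}\phi_M$, so we may assume that the two bases agree.

The columns of $M$ are then quadratic syzygies of $\phi_{M_0}$. Thus $M=M_0A$ with $A$ constant. We have $y^\tr M_0Ay=0$ for every vector $y$. As the entries of $M_0$ are independent, this gives $y\wedge Ay=0$, so $A$ is a scalar. For uniqueness, $Q^\tr M_0Q=M_0$ implies $\wedge^2Q=1$, and so $Q=\pm1$.
\end{proof}

\begin{lemma}\label{aut}
There is a homomorphism $\Gamma\to\SL_5(\kb)$, $\gamma\mapsto Q_\gamma$, such that $(\lambda,\gamma)\mapsto(\lambda\gamma,\lambda Q_\gamma)$ identifies $\kb^\times\times\Gamma$ with the automorphism group of $M_0$. The projection to $\kb^\times$ is $\chi$.
\end{lemma}

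\begin{proof}
By Lemma~\ref{recognize}, each $\gamma\in\Gamma$ extends to exactly two automorphisms $(\gamma,\pm Q)$. The characters $\det\gamma$ and $(\det Q)^2$ of $\Gamma$ are trivial. So exactly one sign gives a matrix $Q_\gamma$ of determinant one. Note that $Q_{-1}=1$.

Now let $(P,Q)$ be any automorphism. Then $P$ permutes the forty lines spanned by $R_0$. The stabilizer of this set of lines in $\SL_4$ is finite and contains the irreducible group $\Gamma$, so it is unitary for $\langle\,,\rangle$. After scaling we may therefore assume that $P$ is unitary. For $\rho\in R_0$ write $P\rho=\lambda_\rho\rho'$ with $\rho'\in R_0$. Comparing inner products shows that the class of $\lambda_\rho$ modulo $\mu_6$ is the same for nonorthogonal elements of $R_0$, and hence for all of them. Thus $P=\lambda\gamma$ with $\gamma\in\Gamma$, and $Q=\pm\lambda Q_\gamma$. The sign is absorbed by replacing $(\lambda,\gamma)$ with $(-\lambda,-\gamma)$.
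\end{proof}

\subsection{Twists and duals}\label{twists}
A \emph{Burkhardt pair} $(M,R)$ consists of a matrix over $k$ and a Galois-stable Witting system, such that some equivalence $g=(P,Q):M\to M_0$ over $\kb$ has $PR=R_0$. By Lemma~\ref{aut}, the number
\[
n(M,R)=\chi(g)^6
\]
does not depend on the choice of $g$. Every Galois conjugate of $g$ is another choice, so $n(M,R)\in k^\times$.

\begin{lemma}\label{torsor}
Let $(M,R)$ and $(M',R')$ be Burkhardt pairs with $n(M,R)/n(M',R')=\epsilon^2$, where $\epsilon\in k^\times$. Then the equivalences $M\to M'$ over $\kb$, modulo scalars, are in Galois-equivariant bijection with the symplectic isomorphisms $T(R)\to T(R')$. Each Galois-fixed class contains an equivalence over $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{aut}, an equivalence $g=(P,Q)$ can be scaled so that $PR=R'$. Then $\chi(g)^6=\epsilon^2$. Scaling further by $\mu_6$, we arrange that $\chi(g)^3=\epsilon$. This determines $g$ up to $\mu_3$, which acts trivially on $T(R)$. So $P$ induces a well-defined symplectic isomorphism. The resulting map is a map of $\Gamma$-torsors, hence a bijection. It commutes with Galois because both normalizations do. Finally, each class has a unique member with $\chi(g)=1$, and this member is rational if the class is fixed.
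\end{proof}

Pair forms $A$ and $B$ of the same degree by $A(\partial/\partial c)B(c)$. For a Burkhardt pair $(M,R)$, let $M^*$ be the matrix whose entries $M^*_{ij}$, $i<j$, form the basis of quadratic forms dual to the $M_{ij}$. Computing $M^*$ means inverting a $10\times10$ matrix. Put $R^*=\{\langle\,\cdot\,,\rho\rangle:\rho\in R\}$, a Galois-stable subset of the dual space.

An equivalence $(P,Q):M\to M'$ gives an equivalence $(P^{-\tr},Q^{-\tr}):M^*\to M'^*$. Also $R_0^*=R_0$, and $M_0^*=DM_0D$ with $D=\diag(\frac12,1,1,1,1)$. Hence $(M^*,R^*)$ is a Burkhardt pair, and
\begin{equation}\label{ndual}
n(M^*,R^*)=2^{-6}\,n(M,R)^{-1}.
\end{equation}
The map $\rho\mapsto\langle\,\cdot\,,\rho\rangle$ is additive and Galois equivariant, and it conjugates the Hermitian form. Conjugation is $-1$ on $\theta\OO/3\OO$. We therefore obtain an \emph{antisymplectic} isomorphism of Galois modules $T(R)\cong T(R^*)$.

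\subsection{The quartic}\label{thequartic}
Let $y=(y_0,\dots,y_4)^\tr$. Since $y^\tr M(c)y=0$, the signed maximal minors of the $5\times4$ Jacobian matrix $\partial(M(c)y)/\partial c$ have the form $y_jW_M(y,c)$ for a single polynomial $W_M$. Thus $y_0W_M$ is the minor on rows $1,\dots,4$. For $M$ geometrically equivalent to $M_0$, define a quartic form by
\begin{equation}\label{quartic}
B_M(y)=\frac1{48}\sum_{j=0}^4y_j\,\phi_{M^*,j}(\partial/\partial c)\,W_M(y,c).
\end{equation}
Every ingredient is covariant, so an equivalence $(P,Q):M\to M'$ makes $B_{M'}(Qy)$ a nonzero multiple of $B_M(y)$.

For $M_0$, the variable $y_0$ occurs in the minor only through the diagonal entries $-2y_0z_j$. Expanding in powers of $y_0$ gives
\[
W_{M_0}=\frac43\sum_j\phi_{M_0,j}(z)\frac{\partial B_0}{\partial y_j},\qquad
B_0=y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4 .
\]
The pairing of $\phi_{M_0^*,i}$ with $\phi_{M_0,j}$ is $9\delta_{ij}$. So $B_{M_0}=B_0$, the Burkhardt quartic.

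We recall three classical facts; see \cite[\S3]{BN} and \cite[\S3.1]{BF}. The map $\phi_{M_0}$ lands in $B_0=0$. This threefold has only $45$ nodes as singularities, so it is irreducible and normal. Its intersection with its Hessian is a union of forty planes, one of which is $y_0=y_1=0$.

That plane is $\ker M_0(1,0,0,0)$. Moreover, for $\rho\in R_0$ the kernel of the rank two matrix $M_0(\rho)$ determines $\rho$ up to a scalar. By $\Gamma$-equivariance, the forty planes are therefore the $\ker M_0(\rho)$ for $\rho\in R_0$. The formula for $\phi_{M_0}$ shows that it maps $z_1=0$ into $y_0=y_1=0$. Hence it maps each reflecting plane $\rho^\perp$ into $\ker M_0(\rho)$.

\section{Genus two curves with given $3$-torsion}\label{general}

\subsection{Sextics and their $3$-torsion}
We write a binary form of degree $n$ as $U=\sum\binom njU_jx^j$. If $V$ has degree $l\le n$, the transvectant $U\circ V$ is the form of degree $n-l$ with
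\[
(U\circ V)_j=\sum_{i=0}^l(-1)^i\binom li U_{i+j}V_{l-i}.
\]
For instance $U\circ(x-t)^n=U(t)$. From now on $c=(c_0,c_1,c_2,c_3)$ is a binary cubic. Let $\UU$ be the variety of sextics with $\Delta\neq0$.

Consider the decompositions $f=G^2-H^3$ over $\kb$, with $G$ a binary cubic and $H$ a binary quadratic. The forms $G$ and $H$ are coprime, because $f$ is separable. Define a cubic $c_{G,H}$ by requiring that
\begin{equation}\label{coroot}
U\circ c_{G,H}=\sum_{H=0}\Res\frac{U\,dx}{GH}
\end{equation}
for all cubics $U$, the sum being over the zeros of $H$ on $\PP^1$. This functional kills $G$ and the multiples of $H$. Since these have no common zero, $c_{G,H}$ is not the cube of a linear form. Let $R_f$ be the set of all the $c_{G,H}$.

The next proposition rests on the known link between $3$-torsion and a Mordell--Weil lattice of type $E_8$, for which see Elkies \cite{Elkies}.

\begin{prop}\label{roots}
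The set $R_f$ is a Galois-stable Witting system. There is a natural isomorphism of Galois modules $T(R_f)\cong\Jac(X)[3]$. It matches the symplectic form with the Weil pairing, up to a sign independent of $f$.
\end{prop}

\begin{proof}
The equation $y^2=z^3+f(x)$ defines a rational elliptic surface with only irreducible fibres. By \cite[\S10]{Shioda}, its Mordell--Weil lattice $L$ over $\kb(x)$ is $E_8$, and the $240$ minimal vectors are the points $(z,y)=(H,G)$. The automorphism $z\mapsto\omega z$ makes $L$ an $\OO$-lattice isomorphic to $\Lambda_0$.

Let $C$ be the smooth projective curve $u^6=f(x)$, and let $E$ be $y^2=z^3+1$. A point $p=(z,y)\in L$ gives a map $\pi_p=(z/u^2,y/u^3):C\to E$, additively in $p$. For a cubic $U$, the differential $\eta_U=U\,dx/u^5$ is regular on $C$. Define $\ell_p(U)$ by the trace formula $\pi_{p*}\eta_U=\ell_p(U)\,dz/y$. The trace is pullback along $\pi_p^*:E\to\Jac(C)$, so $\ell_p$ is additive in $p$. Also $\ell_{\omega p}=\bar\omega\ell_p$.

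For $p=(H,G)$, differentiation gives $\pi_p^*(dz/y)=\eta_U$ with $U=GH'-\frac23G'H$, a cubic. Hence $\pi_q^*(dz/y)=\eta_{U_q}$ for some cubic $U_q$, for every $q\in L$. The sesquilinear form $(p,q)\mapsto\ell_p(U_q)$ takes values in $\mathrm{End}(E)=\OO$, and its value at $(p,p)$ is $\deg\pi_p$. It is therefore nondegenerate. So the $\ell_p$ span the dual of the space of cubics, and those with $p$ minimal form a Witting system.

Again let $p=(H,G)$. The points of $C$ over $(0,1)\in E$ are those with $H=0$ and $u^3=G$. There are three over each zero of $H$, and $u^3\equiv G \bmod H^3$ near them. Thus
\[
\ell_p(U)=\Res_{(0,1)}\frac{\pi_{p*}\eta_U}{z}=\sum_{\pi_p^{-1}(0,1)}\Res\frac{U\,dx}{u^3H}=3\,U\circ c_{G,H}.
\]
This proves that $R_f$ is a Witting system, visibly Galois stable, and that $T(R_f)=L/\theta L$.

The $3$-isogeny descent map $(z,y)\mapsto y+\sqrt f$ is a homomorphism from $L$ to $\kb(X)^\times$ modulo cubes. It kills $(1-\omega)L=\theta L$. The divisor of $G+\sqrt f$ is divisible by three, and every nonzero point of $\Jac(X)[3]$ is the class of one third of such a divisor \cite[\S2]{BFT}. We obtain a Galois-equivariant surjection $L/\theta L\to\Jac(X)[3]$ between groups of order $81$.

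The sections $(H,G)$ are $(-1)$-curves, so they form a finite \'etale cover of $\UU$, and the whole construction works in families. The geometric monodromy group of $\Jac(X)[3]$ over the connected variety $\UU$ is $\Sp_4(\F_3)$. It preserves both pairings, so they agree up to a constant sign.
\end{proof}

\subsection{Covariants}\label{covariants}
For cubics $c$ and $d$, let $[c,d]$ be the polarized Hessian. It is the quadratic with
\begin{gather*}
[c,d]_0=\tfrac12(c_0d_2+c_2d_0)-c_1d_1,\qquad
[c,d]_2=\tfrac12(c_1d_3+c_3d_1)-c_2d_2,\\
[c,d]_1=\tfrac14(c_0d_3+c_3d_0-c_1d_2-c_2d_1).
\end{gather*}
Now put $d=f\circ c$. Define a scalar $s$ and three quadratics $h$, $r$, $m$ by
\[
s=d\circ c,\quad h=[c,c],\quad r=[c,d],\quad
m=2f\circ(f\circ h)+4[c,f\circ d]-6[d,d].
\]
All their coefficients are quadratic forms in $c$. Our matrix is
\begin{equation}\label{Mf}
M_f=\begin{pmatrix}
0&h_0&h_1&h_2&s\\
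&0&r_0&2r_1&m_0\\
&&0&r_2&m_1\\
&&&0&m_2\\
&&&&0
\end{pmatrix}.
\end{equation}
For example, $f=x^6+6a_1x+a_0$ gives $s=c_0^2+a_0c_3^2-6a_1c_2c_3$ and
\begin{equation}\label{trinomial}
\begin{aligned}
2r_0&=a_0c_2c_3-3a_1c_2^2-2a_1c_1c_3,& m_0&=-2a_0c_1^2+4a_1c_0c_1+6a_1^2c_3^2,\\
4r_1&=a_0c_3^2-c_0^2-4a_1c_2c_3,& m_1&=a_0c_0c_3-3a_1c_0c_2-2a_1c_1^2,\\
2r_2&=a_1c_3^2-c_0c_1,& m_2&=-2a_0c_2^2+2a_1c_0c_3+8a_1c_1c_2.
\end{aligned}
\end{equation}

The matrix $M_f$ is $\SL_2$-covariant, with $e_0$ and $e_4$ fixed and with $e_1,e_2,e_3$ identified with the quadratics $x^2,-x,1$. Indeed $\circ$ and $[\,,]$ are transvectants, and the middle block pairs $r$ with the Jacobian of two quadratics. The substitution $x\mapsto\lambda x$, made in both $f$ and $c$, replaces $M_f$ by $DM_fD$ with $D=\diag(1,\lambda^2,\lambda^3,\lambda^4,\lambda^6)$. Its determinant on cubics is the square $\lambda^6$. So any substitution in $\GL_2(k)$, acting on cubics, is the first component of an equivalence over $k$ between the matrices of $f$ and of its transform. The second component preserves the line through $e_0$. We also have
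\begin{equation}\label{scaling}
M_{\lambda f}=\lambda^{-1}D_\lambda M_fD_\lambda,\qquad D_\lambda=\diag(1,\lambda,\lambda,\lambda,\lambda^2).
\end{equation}

We shall need some entries of $M_f$ at $c=u+vx^3$. There $d_j=va_j-ua_{j+3}$. With $\iota=a_0a_5-3a_1a_4+2a_2a_3$, the definitions give
\[
(f\circ(f\circ h))_0=-uv\iota,\qquad
2[c,f\circ d]_0=-uv\iota-u^2(a_2a_6-4a_3a_5+3a_4^2).
\]
It follows that
\begin{equation}\label{normal}
\begin{gathered}
(h_0,h_1,h_2)=(0,\tfrac12uv,0),\qquad s=v^2a_0-2uva_3+u^2a_6,\\
2r_0=u(va_2-ua_5),\qquad 4r_1=v^2a_0-u^2a_6,\\
m_0=-6v^2(a_0a_2-a_1^2)-2uv(a_2a_3-a_0a_5)-2u^2(a_2a_6-a_3a_5).
\end{gathered}
\end{equation}

\begin{prop}\label{key}
For every separable sextic $f$, the pair $(M_f,R_f)$ is a Burkhardt pair. There is a constant $\kappa\in\Q^\times$ such that $n(M_f,R_f)=\kappa\,\Delta(f)^2$.
\end{prop}

\begin{proof}
\emph{Step 1: $M_f(c_{G,H})$ has rank at most two.} This is a closed condition on $(G,H)$. So we may assume that $H$ has distinct zeros, and then by covariance that $H$ is a multiple of $x$. Write $G=u+3g_1x+3g_2x^2+vx^3$, where $uv\ne0$. By \eqref{coroot}, $c_{G,H}$ is proportional to $u+vx^3$. Comparing coefficients in $f=G^2-H^3$ gives
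\[
a_0=u^2,\quad a_1=ug_1,\quad 5a_2=3g_1^2+2ug_2,\quad a_5=vg_2,\quad a_6=v^2.
\]
So \eqref{normal} becomes $r_1=0$ and
\[
s=2uv(uv-a_3),\quad r_0=\tfrac12uv(a_2-ug_2),\quad m_0=2uv(uv-a_3)(a_2-ug_2).
\]
The Pfaffians on the index sets $\{0,1,2,3\}$ and $\{0,1,2,4\}$ are $-2h_1r_1$ and $sr_0-h_1m_0$, and both vanish. The one on $\{0,2,3,4\}$ vanishes by the symmetry $x\mapsto-1/x$. These are the three Pfaffians that border the nonzero entry $h_1$. Hence the rank is two.

\emph{Step 2: the ten entries of $M_f$ are independent.} Their determinant is an $\SL_2$-invariant of $f$ of degree $3\cdot0+1+3\cdot1+3\cdot2=10$. Suppose that $a_0=a_1=0$, and take $c=x^3$. Then $d=(0,0,a_2,a_3)$, and $h$, $s$ and $r$ vanish. Also $[c,f\circ d]=(0,0,-\frac32a_2^2)$ and $[d,d]=(0,0,-a_2^2)$, so $m=0$. Thus the determinant vanishes whenever $f$ has a double root. As $\Delta$ is irreducible of degree $10$, the determinant is a constant times $\Delta(f)$. Formula \eqref{trinomial} for $f=x^6+1$ shows that the constant is nonzero.

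\emph{Step 3: equivalence with $M_0$.} For $f=x^6+1$, the monomials $c_0^3c_1$, $c_0^4$, $c_2c_3^3$ and $c_0^2c_1c_2$ occur in the Pfaffians with indices $1$, $2$, $3$ and $4$ respectively, and in no others. The Pfaffian with index $0$ is nonzero. So the Pfaffians of $M_f$ are independent for $f$ in a dense open subset of $\UU$.

Pass to the finite \'etale cover of $\UU$ that classifies the matrices $P$ with $PR_0=R_f$. By Step 2, the entries of $M_f(Pz)$ are obtained from those of $M_0(z)$ by an element of $\GL(\wedge^2\kb^5)$ that varies algebraically. By Step 1 and Lemma~\ref{recognize}, this element lies in the image of $\GL_5$ on a dense open set. That image is a closed subgroup, so the element lies in it everywhere. Hence $(M_f,R_f)$ is always a Burkhardt pair.

\emph{Step 4: the invariant $n$.} The equivalences that define $n(M_f,R_f)$ form a finite \'etale cover of $\UU$. So $n(M_f,R_f)$ is a unit on $\UU$, necessarily of the form $\kappa\Delta^e$. By \eqref{coroot} we have $R_{\lambda^6f}=\lambda^{-5}R_f$. By \eqref{scaling}, the pair $g=(\lambda^5,\lambda^2D_{\lambda^6})$ is an equivalence $M_{\lambda^6f}\to M_f$. It matches the Witting systems and has $\chi(g)=\lambda^{20}$. Therefore $\lambda^{60e}=\lambda^{120}$, and $e=2$.
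\end{proof}

\begin{cor}\label{criterion}
Let $Y$ be a genus two curve $y^2=F(x)$ over $k$. The symplectic isomorphisms $\Jac(Y)[3]\to\Jac(X)[3]$ over $k$ are in bijection with the equivalences $M_F\to M_f$ over $k$, modulo scalars. The antisymplectic ones are in bijection with the equivalences $M_F\to M_f^*$ over $k$, modulo scalars.
\end{cor}

\begin{proof}
By Proposition~\ref{key} and \eqref{ndual}, Lemma~\ref{torsor} applies with $\epsilon=\Delta(F)/\Delta(f)$ in the first case and $\epsilon=8\kappa\Delta(F)\Delta(f)$ in the second. Now use Proposition~\ref{roots} and the antisymplectic isomorphism $T(R_f)\cong T(R_f^*)$.
\end{proof}

\subsection{New coefficients}\label{recipe}
A sextic $F$ can be recovered from $M_F$ and the vector $e_0$. The entries of $M_Fe_0$ span the space $\langle h_0,h_1,h_2,s\rangle$. The $h_j$ cut out the twisted cubic of cubes $c=(x-t)^3=(-t^3,t^2,-t,1)$. On this curve the definitions give
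\begin{equation}\label{oncubic}
s=4r_1+4tr_2=d_0+3d_1t+3d_2t^2+d_3t^3=F(t).
\end{equation}
In a linear syzygy among $h_0,h_1,h_2,s$, the coefficient of $s$ vanishes on the twisted cubic, so it is zero. The linear syzygies are therefore those of the twisted cubic. They form the pencil
\begin{equation}\label{syzygy}
(c_2+tc_3)h_0-2(c_1+tc_2)h_1+(c_0+tc_1)h_2=0 .
\end{equation}
The three linear forms in \eqref{syzygy} vanish together exactly on the multiples of $(x-t)^3$. The use of quadrics through six points of a twisted cubic comes from the classical theory of Weddle surfaces; compare \cite{Coble,BN}.

This leads to the following recipe. Let $M$ be $M_f$ or $M_f^*$, and let $b\in k^5$ be a zero of $B_M$ at which the Hessian determinant of $B_M$ is nonzero.
\begin{enumerate}
\item Choose a basis $N_1,\dots,N_4$ of the quadrics spanned by the entries of $M(c)b$. The $4\times4$ matrices $L$ with $\sum_jN_j(c)(Lc)_j=0$ form a two-dimensional space. Choose a basis $L_1,L_2$ of it.
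\item The matrices $L_1$ and $L_2$ have the same three-dimensional image, so $L_1+tL_2$ may be viewed as a $3\times4$ matrix. Let $\nu(t)$ be its vector of signed maximal minors. Define $P\in\GL_4(k)$ by $P\bigl((x-t)^3\bigr)=\nu(t)$.
\item Solve the linear equations $b^\tr M(Pc)\,q_j=h_{j-1}(c)$ for $q_1,q_2,q_3\in k^5$, and put
\begin{equation}\label{Fb}
F_b(t)=2\det(P)\,(q_1+2tq_2)^\tr M(\nu(t))\,q_3 .
\end{equation}
\end{enumerate}
The proof below includes the assertions made in these steps.

\subsection{Geometric summary}

\begin{theorem}\label{main}
Let $X:y^2=f(x)$ be any genus two curve over a field $k$ of characteristic zero, and let $M=M_f$ be the matrix \eqref{Mf}.
\begin{enumerate}
\item[(a)] The moduli space $\MM_f$ of all genus two curves $Y$ with a symplectic isomorphism $\Jac(Y)[3]\to\Jac(X)[3]$ is isomorphic over $k$ to the complement of the Hessian in the quartic threefold $B_M=0$ of \eqref{quartic}. The pair $(X,\mathrm{id})$ corresponds to $e_0$.
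\item[(b)] For every extension $K$ of $k$ and every $K$-point $b$ of this complement, the corresponding curve is isomorphic over $K$ to $y^2=F_b(t)$, with $F_b$ as in \eqref{Fb}.
\item[(c)] The space $\MM_f^w$ is isomorphic over $k$ to the complement in $\PP^3$ of the forty reflecting planes of the Witting system of $M$. The degree six map $\MM^w_f\to\MM_f$ is the Pfaffian map $c\mapsto\phi_M(c)$.
\end{enumerate}
With $M=M_f^*$, and without the statement about $(X,\mathrm{id})$, the same holds for the antisymplectic spaces $\MM_f^*$ and $\MM_f^{*w}$.
\end{theorem}

\begin{proof}
We treat both signs together, writing $(M,R)$, $\MM$ and $\MM^w$ for the relevant objects.

\emph{The maps.} Given $(Y,i)$, choose an equation $y^2=F(x)$ for $Y$. Let $(P,Q):M_F\to M$ be an equivalence corresponding to $i$ under Corollary~\ref{criterion}. For a root $w\in\PP^1$ of $F$, put
\[
\beta(Y,i)=[Qe_0]\in\PP^4,\qquad \alpha(Y,i,w)=\bigl[P\bigl((x-w)^3\bigr)\bigr]\in\PP^3 .
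\]
Over $\kb$, a change of equation is a substitution followed by a scaling. For these we found equivalences in \S\ref{covariants}. They fix $[e_0]$ and act naturally on the twisted cubic. Up to a common scalar they also act naturally on the $c_{G,H}$, so they correspond to $\pm$ the natural maps on $3$-torsion. Replacing $i$ by $-i$ replaces $(P,Q)$ by $(-P,Q)$. Hence $\alpha$ and $\beta$ do not depend on the equation. The bijection of Lemma~\ref{torsor} is an isomorphism of finite \'etale covers of the space of sextics $F$. So $\alpha$ and $\beta$ are morphisms over $k$, and over $\kb$ they are $\Gamma$-equivariant.

By \eqref{oncubic}, the solutions $c\in\PP^3$ of $M(c)\beta(Y,i)=0$ are exactly the six points $\alpha(Y,i,w)$. None of them comes from $R$, because $R_F$ contains no cube. So $M$ has rank four at these points, and
\begin{equation}\label{commute}
\phi_M(\alpha(Y,i,w))=\beta(Y,i).
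\end{equation}
In particular $\beta$ lands in $B_M=0$, and it misses the planes $\ker M(\rho)$ for $\rho\in R$.

\emph{The maps are open immersions.} Here and in the next step we work over $\kb$. Suppose that $\beta(Y,i)=\beta(Y',i')$. Then the two sets of six points agree. Six distinct points of a twisted cubic lie on no other twisted cubic. So $P'^{-1}P$ preserves the curve of cubes and takes the roots of $F$ to those of $F'$. After changing the equation of $Y'$, we may assume that $F'=F$ and that $P'^{-1}P$ is a scalar. Then $i'=\pm i$, and the pairs are isomorphic by the identity or by the hyperelliptic involution.

Thus $\beta$ is injective, and by \eqref{commute} so is $\alpha$. Both are maps from irreducible threefolds to normal irreducible threefolds in characteristic zero. By Zariski's main theorem they are open immersions.

\emph{The images.} Since $\MM^w$ is affine, the complement of the image of $\alpha$ is a $\Gamma$-stable surface in $\PP^3$. By \eqref{commute} and the end of \S\ref{thequartic}, it contains the forty reflecting planes. Suppose that it had a second orbit of components. Let $I_1$ and $I_2$ be forms defining the two orbits; they are invariant because $\Gamma$ is perfect. Then $I_1^{\deg I_2}/I_2^{\deg I_1}$ is a nonconstant unit on $\MM^w/\Gamma$. This quotient is the coarse moduli space of genus two curves with a marked Weierstrass point. It is the complement of the irreducible quintic discriminant in $\PP(2,3,4,5)$, so its units are constant. This contradiction identifies the image of $\alpha$.

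The set of $b$ for which $M(c)b=0$ has a solution $c\in\PP^3$ is closed. It contains the image of $\beta$, and hence the whole quartic. Let $b$ be a point of the quartic off the Hessian, and let $c$ be such a solution. As $b$ lies on no plane $\ker M(\rho)$, the point $c$ does not come from $R$. So $b=\phi_M(c)$. For the same reason $c$ lies on no reflecting plane. Thus $c$ is in the image of $\alpha$, and $b$ is in the image of $\beta$. This proves (a) and (c).

\emph{The universal curve.} We may take $K=k$. Let $b$ represent $\beta(Y,i)$. By Corollary~\ref{criterion} there is an equivalence $(P_0,Q_0):M_F\to M$ over $k$, with $Q_0e_0$ proportional to $b$. Transporting \eqref{syzygy} by this equivalence proves the assertions in steps (1) and (2) of the recipe. It also shows that $P$ is a scalar multiple of $P_0$ composed with a substitution in $\GL_2(k)$. After applying this substitution to $F$, we have an equivalence $(P,Q):M_F\to M$ over $k$, with $Qe_0=\lambda b$ for some $\lambda\in k^\times$.

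By \eqref{equiv}, the solutions in step (3) are $q_j=\lambda Qe_j/\det P$, up to multiples of $b$. These multiples do not affect \eqref{Fb}, because the $h_j$ vanish on cubes. Using \eqref{equiv} and \eqref{oncubic}, we obtain $F_b=\lambda^2(4r_1+4tr_2)=\lambda^2F$. This proves (b).
\end{proof}

The recipe also gives the isomorphism $i$, up to sign. It is induced by a scalar multiple of $P$ that carries $R_{F_b}$ to $R$.

\section{Complements}\label{complements}

\subsection{Two examples}\label{examples}
In practice there is no need to compute $B_M$ in order to test a point. If the scheme $M(c)b=0$ is nonempty and lies on a twisted cubic, then $b$ is on the quartic and off the Hessian. Indeed, a solution $c$ puts $b$ on the quartic by \S\ref{thequartic}. If $M=M_0$ and $b_0=b_1=0$, then at most two of the equations are nonzero on the plane $z_1=0$. The solution scheme then meets that plane in a curve or in a scheme of length four, which a twisted cubic cannot do.

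Take $f=x^6+6a_1x+a_0$ with $a_1\Delta(f)\neq0$, and $b=e_3$. From \eqref{trinomial} one finds
\[
Pc=\Bigl(c_1,\ a_1c_3,\ \frac{c_0-a_0c_2}{4a_1},\ -c_2\Bigr),\qquad
(q_1,q_2,q_3)=\Bigl(-2e_1,\ \frac{e_4+2a_0e_0}{4a_1},\ \frac{2e_2}{a_1}\Bigr),
\]
with $\det P=1/4$. So the Jacobians of
\[
y^2=x^6+6a_1x+a_0\qquad\text{and}\qquad y^2=3t\bigl(16a_1^3-t(t^2-a_0)^2\bigr)
\]
have symplectically isomorphic $3$-torsion.

For an antisymplectic example take $f=x^6+6x$. The entries of $10M_f^*$ in positions $01$, $02$, $03$, $13$ and $23$ are
\[
4c_0c_2-3c_1^2,\quad 16c_0c_3-4c_1c_2,\quad 6c_1c_3-2c_2^2,\quad -6c_0^2-2c_2c_3,\quad 4c_3^2-12c_0c_1 .
\]
At $b=e_0$ one may take $P=\diag(\frac14,1,3,3)$ and $(q_1,q_2,q_3)=(\frac{10}3e_1,\frac5{12}e_2,\frac59e_3)$. The resulting curve is $y^2=5(t^6+72t)$. As a check, the two curves have $23$ and $53$ points over $\F_{41}$, and these numbers agree modulo $3$.

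\subsection{A four-parameter family}\label{four}
Let $\MM$ be $\MM_f$ or $\MM_f^*$. One more parameter suffices to leave the locus of curves with a rational Weierstrass point. The construction is modelled on Segre's use of lines with triple contact on a quartic threefold \cite{Segre}.

For a sextic $F$ and $t\in\PP^1$, put
\[
b_F(t)=\frac{6F(t)F''(t)-5F'(t)^2}{120}\,e_0+F(t)\,(e_1+2te_2+t^2e_3).
\]
The first coefficient is a multiple of the Hessian of $F$. So the point $[b_F(t)]$ is covariant under substitutions, and also under \eqref{scaling}. It equals $[e_0]$ when $t$ is a root of $F$.

Let $Z$ be the variety of quadruples $(Y,i,w,t)$, where $(Y,i,w)\in\MM^w$ and $t$ is a point of the $x$-line of $Y$. It is a $\PP^1$-bundle over $\MM^w$ with the section $t=w$. By Theorem~\ref{main}(c) it is a rational fourfold over $k$. With $Q$ as in the proof of that theorem, define $\sigma(Y,i,w,t)=[Q\,b_F(t)]$.

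\begin{prop}\label{fibre}
The map $\sigma$ is a dominant rational map $Z\dashrightarrow\MM$ whose generic fibre is geometrically integral.
\end{prop}

\begin{proof}
We first solve $M_F(c)b_F(t)=0$. Take $t=0$, write $F$ as in \eqref{sextic}, and assume that $a_0\ne0$. Then $b_F(0)$ is proportional to $e_1+\lambda e_0$, where $\lambda=3(a_0a_2-a_1^2)/(2a_0)$. The equations are
\[
h_0=r_0+\lambda h_1=2r_1+\lambda h_2=m_0+\lambda s=0 .
\]
Try $c=u+vx^3$ with $u=a_2+\lambda$ and $v=a_5$. By \eqref{normal}, the first two expressions vanish. The last two are $\frac12$ and $2a_2-\lambda$ times $v^2a_0-u^2a_6$.

Now let $t=\infty$ and $F=x^6+f_4x^4+\dots+f_0$, with no $x^5$ term. Up to a scalar, any pair $(F,t)$ with $F(t)\neq0$ can be put in this form over its field of definition. Apply the computation above to $x^6F(\xi-1/x)$. For this sextic $a_0=1$, $a_2+\lambda=\xi^2+f_4/6$, $a_5=-F'(\xi)/6$ and $a_6=F(\xi)$. We find that
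\begin{equation}\label{solutions}
c=(6\xi^2+f_4)(x-\xi)^3+F'(\xi)
\end{equation}
is a solution for each root $\xi$ of
\[
S_F(\xi)=F'(\xi)^2-(6\xi^2+f_4)^2F(\xi).
\]
This polynomial has degree at most six. For $F_1=x^6+x^2+x$ it is
\[
S_{F_1}=-12\xi^6-24\xi^5+4\xi^2+4\xi+1 .
\]
The latter is separable, as one sees modulo $5$. It has no rational root, since all its roots have $2$-adic valuation $-1/3$. In particular, for general $F$ formula \eqref{solutions} gives six distinct solutions, and $\xi=-c_2/c_3$ is recovered from each.

The existence of solutions shows that $\sigma$ lands in the quartic. On the divisor $t=w$ it is the covering $\MM^w\to\MM$, so it is dominant.

The assertion about the generic fibre is geometric, and over $\kb$ it depends on neither $f$ nor the sign. So we may take $k=\Q$ and $\MM=\MM_{F_1}$. Let $K$ be the algebraic closure of $\sigma^*\Q(\MM)$ in $\Q(Z)$. We must show that $K=\sigma^*\Q(\MM)$.

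The valuation of the divisor $t=w$ is trivial on $\sigma^*\Q(\MM)$, and hence on $K$. So $K$ embeds over $\Q(\MM)$ into the residue field $\Q(\MM^w)$. This extension has degree six and Galois closure with group $S_6$, so it has no intermediate fields. If $K\neq\sigma^*\Q(\MM)$, it follows that $K\cong\Q(\MM^w)$, and $\sigma$ lifts to a rational map $Z\dashrightarrow\MM^w$. Then one of the six solutions \eqref{solutions} is rational over $\Q(Z)$. So $S_F$ has a root in $\Q(Z)$ for the generic $F$.

Consider the rational point of $Z$ given by $y^2=F_1$, $i=\mathrm{id}$, $w=0$ and $t=\infty$. We may choose the generic $F$ to have coefficients in the local ring at this point and to reduce to $F_1$. This ring is integrally closed, and the leading coefficient of $S_F$ is a unit in it. The root therefore specializes to a rational root of $S_{F_1}$, which is impossible.
\end{proof}

\subsection{The Hilbert property}\label{hilbert}
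Recall that a set of rational points is \emph{thin} if, outside a proper closed subset, it is covered by the rational points of finitely many irreducible covers of degree at least two \cite[Chapter 3]{Serre}. The curves with a rational Weierstrass point form a thin subset of $\MM(k)$.

\begin{cor}\label{HP}
Let $X:y^2=f(x)$ be a genus two curve over a number field $k$, and let $\MM$ be $\MM_f$ or $\MM_f^*$.
\begin{enumerate}
\item[(a)] The set $\MM(k)$ is not thin.
\item[(b)] Let $N$ be prime to $3$. For a Zariski dense set of $(Y,i)\in\MM(k)$, the Galois image on $\Jac(Y)[N]$ contains $\Sp_4(\Z/N\Z)$. For $N=2$ this says that the sextic defining $Y$ has Galois group $S_6$.
\item[(c)] Suppose that $k=\Q$ and that the mod $3$ representation of $X$ is surjective. Then $\MM_f(\Q)$ is not covered by the images of the rational points under finitely many rational maps $\PP^d_\Q\dashrightarrow\MM_f$ with $d\le3$.
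\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{fibre}, $k(Z)$ is a regular extension of $k(\MM)$. So an irreducible cover of $\MM$ pulls back, over a dense open subset of $Z$, to an irreducible cover of the same degree. The preimage of a thin set is therefore thin. As $Z$ is rational, (a) follows from Hilbert's irreducibility theorem.

The geometric monodromy group of the $N$-torsion over $\MM$ is $\Sp_4(\Z/N\Z)$. The Galois group of a specialization equals the generic one outside a thin set. This gives (b).

In (c), $\MM_f$ is not rational by \cite[Theorem 2]{CC}. So each of the maps is either not dominant or of degree at least two. The union of their images is thin, and (a) applies.
\end{proof}

Part (c) shows that the form of the answer in \cite{CCR}, a three-parameter rational family, cannot describe all curves even if finitely many such families are allowed. We have not decided whether finitely many rational families with more parameters can reach every rational point of the quartic.

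\end{document}
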